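\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The loss of weight of composition operators on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of MacCluer, Mercer and Cima, every composition operator on the unit ball of $\C^N$ maps $A^p_\alpha$ into $A^p_{\alpha+N-1}$. We show that, for $N\ge2$, the loss $N-1$ is never optimal. The optimal loss is always less than $3(N-1)/4$ and tends to $(N-1)/2$ as $\alpha\to\infty$. It is nevertheless always strictly larger than $(N-1)/2$, which is the optimal loss for Lipschitz symbols. For the Hardy space of the ball of $\C^2$ it lies between $0.647$ and $0.733$. The same method shows that every pluriharmonic measure on the sphere has Hausdorff dimension at least $2N-1-1/N$. This settles, in the negative, the problem of the sharpness of the known bound $2N-2$.
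\end{abstract}

\subjclass[2020]{Primary: 47B33 - Secondary: 32A36; 31C10; 28A78}
\keywords{Bergman space - Carleson measure - Composition operator - Pluriharmonic measure}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}

Let $\phi$ be a holomorphic self-map of the unit ball $\B_N$ of $\C^N$, and let $C_\phi f=f\circ\phi$. When $N=1$, Littlewood's subordination principle makes every $C_\phi$ bounded on the weighted Bergman spaces $A^p_\alpha$, $\alpha>-1$, and on the Hardy spaces $H^p$, which we write $A^p_{-1}$. When $N\ge2$, as we assume from now on, this fails even for polynomial symbols (see \cite{CM}). What remains of Littlewood's principle in several variables?

Two answers have been given. The first consists in changing the space. S.~Charpentier proved in \cite{Ch1} that all composition operators are bounded on the Bergman-Orlicz space $A^\psi_\alpha$ when $\psi$ satisfies the $\Delta^2$-Condition. He showed in \cite{Ch2} that this condition is necessary, and that the spaces so obtained are growth spaces, very close to $H^\infty$. The second answer keeps the classical spaces and enlarges the target. B.~MacCluer and P.~Mercer \cite{MM} for $\alpha=-1$, then J.~Cima and P.~Mercer \cite{CiM}, proved that every $C_\phi$ maps $A^p_\alpha$ into $A^p_{\alpha+N-1}$. Behind \cite{Ch1} and behind these mapping theorems lies the same estimate for the pull-back $\mu^\beta_\phi$ of the weighted volume on a Carleson set:
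\begin{equation}\label{eq:MM}
\mu_\phi^\beta\big(S(\xi,h)\big)=O\big(h^{\beta+2}\big).
\end{equation}

The purpose of this paper is to find out how much weight is really lost. For $\alpha\ge-1$, set
\[
\ell_N(\alpha)=\inf\big\{\ell>0:\ C_\phi(A^p_\alpha)\subset A^p_{\alpha+\ell}\text{ for every holomorphic }\phi:\B_N\to\B_N\big\}.
\]
This number does not depend on $p\in(0,\infty)$. The results just quoted, and the classical polynomial examples, give
\[
\frac{N-1}{2}\le\ell_N(\alpha)\le N-1 .
\]
To our knowledge, neither bound has been improved for any $\alpha$. The upper one was extended to hyperconvex source domains by E.~Poletsky and M.~Stessin \cite{PS}, and it is the right one for maps from the disc into the ball \cite{SZ}. Finer results are known when the symbol is smooth up to the boundary \cite{W,KS,KL}. For such symbols F.~Bayart and A.~Dorval \cite{BD} recently found the optimal loss on the polydisc.

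We show that both bounds are strict, and that the lower one is asymptotically exact. Precisely (Theorem \ref{thm:main}), for every $N\ge2$ and every $\alpha\ge-1$,
\begin{equation}\label{eq:main}
\frac{N-1}{2}<\ell_N(\alpha)<\frac{N-1}{2}+\frac{N^2-1}{4(2N+2\alpha+1)} .
\end{equation}
The upper bound comes from a new form of Littlewood's principle (Theorem \ref{thm:bounded}): every $C_\phi$ is bounded from $A^p_\alpha$ into $A^p_\beta$ as soon as $\beta>-1$ and
\begin{equation}\label{eq:cond}
(\beta+1)(\beta+N+1)\ge(\alpha+N)(\alpha+N+1).
\end{equation}
For Lipschitz symbols the optimal loss is exactly $(N-1)/2$, whatever $\alpha$ (Theorem \ref{thm:lip}). For the Hardy space of $\B_2$, the range $[1/2,1]$ is reduced to
\[
0.647<\sqrt{19/7}-1\le\ell_2(-1)\le\sqrt3-1<0.733 .
\]
We do not determine the exact value of $\ell_N(\alpha)$ for a given $\alpha$.

Estimate \eqref{eq:MM} is obtained by applying Littlewood's principle on each complex line through the origin, and it would be sharp if all these slices could be extremal together. We show that they cannot, by confronting the Schwarz lemma with the invariant Laplacian. The same obstruction bears on another question. A measure on the sphere is \emph{pluriharmonic} if its Poisson integral is pluriharmonic; Clark measures are the main examples \cite{AD}. Such a measure has Hausdorff dimension at least $2N-2$ (\cite{Al}, \cite{AW}), and E.~Doubtsov \cite[Section 4.1]{Do} records the sharpness of this bound as an open problem. We prove that the dimension is always at least $2N-1-1/N$. For $N=2$ this is $5/2$, and we give an example of dimension at most $18/7$ (Theorem \ref{thm:dim}).

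Several of our tools are borrowed. Lemma \ref{lem:green} is a well-known identity for the Berezin transform (see \cite{AFR}). Our first example is modelled on the self-similar constructions used for the integral means of conformal maps \cite{CJ,BS}. The second one uses a ball quotient discovered by R.~Livn\'e \cite{Li}, together with the harmonic measures of foliations introduced by L.~Garnett \cite{Ga}. Reading the dimension of a boundary measure along Brownian paths is a classical idea in negative curvature \cite{Le}.

The rest of Section 1 collects notations and known facts. In Section 2 we estimate the integrability of positive pluriharmonic functions and construct the two examples. Section 3 draws the consequences for composition operators, and Section 4 those for pluriharmonic measures.

\subsection{The invariant Laplacian - Notations}

We refer to \cite{Ru} for the following facts. We denote by $\sigma$ the normalized measure on the sphere $\Sp_N$, by $v$ the normalized volume on $\B_N$, and by $\varphi_a$ the involutive automorphism exchanging $0$ and $a$, so that
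\begin{equation}\label{eq:aut}
1-|\varphi_a(z)|^2=\frac{(1-|a|^2)(1-|z|^2)}{|1-\langle z,a\rangle|^2}.
\end{equation}
We equip $\B_N$ with the invariant metric which equals $4|dz|^2$ at the origin. The symbols $\nabla$, $\dv$ and $\Delta$ always refer to this metric. The distance from $0$ to $z$ is $\log\frac{1+|z|}{1-|z|}$, the volume is a multiple of $d\tau=(1-|z|^2)^{-N-1}dv$, and
\[
\Delta=(1-|z|^2)\sum_{j,k}(\delta_{jk}-z_j\bar z_k)\,\partial_j\bar\partial_k,\qquad |\nabla f(0)|^2=\sum_j|\partial_jf(0)|^2\quad(f\text{ real}).
\]
Pluriharmonic functions are annihilated by $\Delta$, and a direct computation gives
\begin{equation}\label{eq:radial}
\Delta(1-|z|^2)^\nu=\nu(\nu-N)(1-|z|^2)^\nu-\nu^2(1-|z|^2)^{\nu+1},\qquad\Delta\log\frac1{1-|z|^2}=N.
\end{equation}
For $\beta>-1$ we put
\[
dv_\beta=c_\beta(1-|z|^2)^\beta dv,\qquad c_\beta=\frac{\Gamma(N+\beta+1)}{N!\,\Gamma(\beta+1)},\qquad\Lambda_\beta=(\beta+1)(\beta+N+1).
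\]

\begin{lem}\label{lem:green}
If $f\in C^2(\overline{\B_N})$ and $\beta>-1$, then
\[
\int\Delta f\,dv_\beta=\Lambda_\beta\Big(\int f\,dv_\beta-\int f\,dv_{\beta+1}\Big).
\]
\end{lem}

\begin{proof}
Let $\nu=N+1+\beta$, so that $dv_\beta=c_\beta(1-|z|^2)^\nu d\tau$, $\Lambda_\beta=\nu(\nu-N)$ and $c_\beta/c_{\beta+1}=(\nu-N)/\nu$. Apply Green's formula on $r\B_N$ and use \eqref{eq:radial}. The boundary terms are $O((1-r)^{\nu-N})$, and tend to $0$ as $r\to1$.
\end{proof}

We use the Schwarz lemma in the following form.

\begin{lem}\label{lem:schwarz}
If $u$ is a non-negative pluriharmonic function on $\B_N$, then $|\nabla u|\le u$.
\end{lem}

\begin{proof}
By invariance it suffices to work at $0$. For $\zeta\in\Sp_N$, the function $\lambda\mapsto u(\lambda\zeta)$ is non-negative and harmonic in $\D$, so $|\sum_j\zeta_j\partial_ju(0)|\le u(0)$.
\end{proof}

\subsection{Weighted Bergman spaces and Carleson measures}

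For $\alpha>-1$ and $0<p<\infty$, $A^p_\alpha$ is the space of holomorphic functions in $L^p(v_\alpha)$. For every $\alpha\ge-1$ and $q>0$, the function $(1-z_1)^{-q/p}$ belongs to $A^p_\alpha$ when $q<N+1+\alpha$ (\cite[1.4.10]{Ru}). For $\xi\in\Sp_N$, $h>0$ and $\beta>-1$, we write
\[
S(\xi,h)=\{z\in\B_N:\ |1-\langle z,\xi\rangle|<h\},\qquad\mu^\beta_\phi(E)=v_\beta(\phi^{-1}(E)).
\]
The Carleson embedding theorem on the ball (see \cite[Chapter 2]{CM}), applied to $\mu^\beta_\phi$, reads as follows.

\begin{prop}\label{prop:carleson}
Let $\alpha\ge-1$, $\beta>-1$ and $0<p<\infty$. Then $C_\phi$ maps $A^p_\alpha$ into $A^p_\beta$, necessarily in a bounded way, if and only if $\mu^\beta_\phi(S(\xi,h))=O(h^{N+1+\alpha})$ uniformly in $\xi$.
\end{prop}

\section{Integrability theorems for positive pluriharmonic functions}

\subsection{The general estimate}

\begin{thm}\label{thm:moments}
Let $q>1$, $\beta>-1$, and let $u$ be a positive pluriharmonic function on $\B_N$ with $u(0)=1$.
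\begin{enumerate}
\item If $q(q-1)<\Lambda_\beta$, then
\[
\int u^q\,dv_\beta\le\prod_{k\ge0}\Big(1-\frac{q(q-1)}{\Lambda_{\beta+k}}\Big)^{-1}<\infty .
\]
\item If $q(q-1)\le\Lambda_\beta$, then $v_\beta(\{u>t\})\le Ct^{-q}$ for all $t>0$, where $C$ depends only on $N$, $q$ and $\beta$.
\end{enumerate}
\end{thm}

\begin{proof}
Replacing $u(z)$ by $u(rz)$ and using Fatou's lemma as $r\to1$, we may assume that $u$ is smooth and positive on $\overline{\B_N}$. If $\Psi$ is convex and of class $C^2$ on $(0,\infty)$, Lemma \ref{lem:schwarz} gives
\begin{equation}\label{eq:key}
\Delta\Psi(u)=\Psi''(u)|\nabla u|^2\le u^2\Psi''(u).
\end{equation}

1) Let $I_k=\int u^qdv_{\beta+k}$. By Lemma \ref{lem:green} and \eqref{eq:key},
\[
\Lambda_{\beta+k}(I_k-I_{k+1})\le q(q-1)I_k .
\]
We iterate this inequality and note that $I_k\to u(0)^q=1$ as $k\to\infty$. The product converges because $\Lambda_{\beta+k}\sim k^2$.

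2) Let $\chi$ be continuous and non-increasing, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define $\Psi$ by $\Psi(0)=\Psi'(0)=0$ and $\Psi''(y)=q(q-1)y^{q-2}\chi(y/t)$. Then $\chi(y/t)y^q\le\Psi(y)\le y^q$, so that $y^2\Psi''(y)\le\Lambda_\beta\Psi(y)$ for every $y>0$. For $y>t$ we have moreover $\Psi''(y)=0$ and $\Psi(y)\ge(t/2)^q$. Hence, by \eqref{eq:key},
\[
\Psi(u)-\Lambda_\beta^{-1}\Delta\Psi(u)\ge(t/2)^q\,\mathbf 1_{\{u>t\}} .
\]
Integrating with the help of Lemma \ref{lem:green}, we obtain
\[
(t/2)^q\,v_\beta(\{u>t\})\le\int\Psi(u)\,dv_{\beta+1}\le\int u^q\,dv_{\beta+1}.
\]
Since $q(q-1)<\Lambda_{\beta+1}$, the first part bounds the right-hand side.
\end{proof}

\subsection{A self-similar example}\label{sub:self}

Put $n=N-1\ge1$. We work in the Siegel domain
\[
\Omega=\{(z,w)\in\C^n\times\C:\ \rho>0\},\qquad\rho=\re w-|z|^2,
\]
which is the image of $\B_N$ under $(\zeta',\zeta_N)\mapsto\big(\frac{\zeta'}{1+\zeta_N},\frac{1-\zeta_N}{1+\zeta_N}\big)$. On a bounded part of $\Omega$, the measure $v_\beta$ is comparable to $\rho^\beta dV$, where $V$ is the Lebesgue measure. We write $z=x+iy$ with $x,y\in\mathbb R^n$, and $z\cdot z'=\sum z_jz'_j$. Let
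\[
g=w-z\cdot z,\qquad\text{so that}\qquad\re g=\rho+2|y|^2,\quad\im g=\im w-2x\cdot y .
\]
The function $g$ is the classical polynomial example in disguise:
\begin{equation}\label{eq:quadric}
(1+\zeta_N)^2g=1-(\zeta_1^2+\dots+\zeta_N^2).
\end{equation}
Next to the zero set of $g$, the real part of $1/g$ has large boundary values. We shall use this room to insert small copies of the function being constructed, at many scales. We first need to localize $1/g$. Fix an integer $M>n/2+2$ and put
\[
\omega=|1+w|^{-M}<1,\qquad C_0=M+M^2/4 .
\]

\begin{lem}\label{lem:local}
For every $s\ge0$ we have, on $\Omega$,
\[
\re\frac{(1+w)^{-M}}{g+s}\ge\omega\Big(\frac12\re\frac1{g+s}-C_0\Big).
\]
\end{lem}

\begin{proof}
Let $\tilde g=g+s$ and $\vartheta=M\arg(1+w)$. The left-hand side equals $\omega\cos(\arg\tilde g+\vartheta)/|\tilde g|$, which is at least $\omega\,(\re(1/\tilde g)-|\vartheta|/|\tilde g|)$. Since $\re w\ge|x|^2$ and $\re\tilde g\ge2|y|^2$,
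\[
|\vartheta|\le M\,\frac{|\tilde g|+2|x||y|}{1+|x|^2}\le M|\tilde g|+M|y|\le M|\tilde g|+\frac{M^2}{4}|\tilde g|+\frac{\re\tilde g}{2|\tilde g|}.
\]
Dividing by $|\tilde g|$ gives the result.
\end{proof}

Let $K\ge1$ be an integer, let $\varepsilon=K^{-1/M}$, and let
\[
F_0=\frac1g+\frac1K\sum_{k=1}^K\frac1{g+4^{-k}} .
\]
We index by $j$ the finitely many pairs $(d_j,x_j)$ such that $d_j\in\{2^{-1},\dots,2^{-K}\}$ and $x_j\in d_j\mathbb Z^n\cap[0,1)^n$. There are $d^{-n}$ indices with $d_j=d$. With $e_1$ the first basis vector of $\mathbb R^n$, we set
\[
a_j=x_j+id_je_1,\qquad b_j=a_j\cdot a_j+2d_j^2,\qquad r_j=w-2z\cdot\bar a_j+\bar b_j,\qquad h_j=\varepsilon d_j^2\le\tfrac14 .
\]
As $\re b_j=|a_j|^2$, we have $\re r_j=\rho+|z-a_j|^2$. Therefore
\[
T_j(z,w)=\big(h_j^{-1/2}(z-a_j),\ h_j^{-1}r_j\big)
\]
is an automorphism of $\Omega$. It satisfies $\rho\circ T_j=\rho/h_j$ and preserves $\rho^{-N-1}dV$. From $|z-a_j|^2\le|r_j|$ and the identity $g=r_j-(z-\bar a_j)\cdot(z-\bar a_j)-2d_j^2$, we get
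\begin{equation}\label{eq:geom}
|g|\le3|r_j|+10d_j^2,\qquad|w|\le2|r_j|+3|a_j|^2+|b_j|\le2|r_j|+4n+5 .
\end{equation}
Let $R$ be the bounded set $\{(z,w)\in\Omega:|w|<8n+11\}$. The second inequality in \eqref{eq:geom} shows that $T_j^{-1}(R)\subset R$, and that $|r_j|\ge|1+w|/4$ outside $R$.

\begin{lem}\label{lem:dom}
There is a constant $C_1$, depending on $N$ and $M$ but not on $K$, such that
\[
\sum_jd_j^{-2}\,\omega\circ T_j\le C_1\,\omega\,(1+\re F_0)\quad\text{on }\Omega .
\]
\end{lem}

\begin{proof}
The implicit constants below depend only on $N$ and $M$. Since $\re r_j>0$,
\[
\omega\circ T_j=\Big(\frac{h_j}{|h_j+r_j|}\Big)^M\le\min\Big(1,\ \frac1K\Big(\frac{d_j^2}{|r_j|}\Big)^M\Big).
\]
Outside $R$, the sum is thus at most $\omega\sum_{d}d^{-2-n}(4d^2)^M\lesssim\omega$, where $d$ runs over $2^{-1},\dots,2^{-K}$. On $R$ we have $\omega\gtrsim1$. We fix a point of $R$ and split the sum in two.

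If $|r_j|\le d_j^2/4$, then $|x-x_j|\le d_j/2$ and $d_j/2\le|y|\le3d_j/2$. There are at most $2^{n+1}$ such indices. For each of them $\re g\ge d_j^2/2$ and $|g|\le11d_j^2$, whence $d_j^{-2}\le242\re(1/g)$. These indices contribute $O(\re(1/g))$.

If $|r_j|>d_j^2/4$, then $|r_j|\gtrsim d_j^2+|g|$ by \eqref{eq:geom}, and $|r_j|\gtrsim d_j^2+|x-x_j|^2$. Hence
\[
d_j^{-2}\,\omega\circ T_j\lesssim\frac1K\,\frac{d_j^2}{(d_j^2+|g|)^2}\Big(1+\frac{|x-x_j|^2}{d_j^2}\Big)^{2-M}.
\]
As $2(M-2)>n$, the sum of these terms over the indices with $d_j=d$ is
\[
\lesssim\frac1K\,\frac{d^2}{(d^2+|g|)^2}\le\frac1K\re\frac1{g+d^2}.
\]
Summing over $d$ completes the proof.
\end{proof}

\begin{thm}\label{thm:self}
Let $q\ge N$. There exist $q'\in(1,q)$, $\beta'>q-(N+3)/2$ and a holomorphic function $F$ on $\B_N$ with $\re F>0$ such that
\[
\int(\re F)^{q'}dv_{\beta'}=\infty .
\]
\end{thm}

\begin{proof}
Let $\nu=q+n/2$ and fix an integer $M>\nu+2$. Put $\kappa=1/(4C_0)<1/4$ and $c=\kappa/(6C_1)$; these constants do not depend on $K$. Define
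\[
G_0=\kappa(1+w)^{-M}F_0,\qquad m_j=cd_j^{-2},\qquad\mathcal Tf=\sum_jm_j\,f\circ T_j .
\]
We have
\[
\sum_jm_j^qh_j^\nu=\sum_dd^{-n}\,c^qd^{-2q}\,\varepsilon^\nu d^{2\nu}=c^qK^{1-\nu/M}.
\]
We fix $K$ so large that this exceeds $1$. The sum being finite, there are $q'\in(1,q)$ and $\nu'>\nu$ with
\begin{equation}\label{eq:renewal}
\sum_jm_j^{q'}h_j^{\nu'}>1 .
\end{equation}

By Lemma \ref{lem:local}, $\re G_0\ge\omega\,(\frac\kappa2\re F_0-\frac12)$. With Lemma \ref{lem:dom}, this yields
\begin{equation}\label{eq:super}
\mathcal T\omega\le\frac\kappa6\,\omega\,(1+\re F_0)\le\re G_0+\omega\quad\text{on }\Omega .
\end{equation}
On $\{\rho\ge1\}$ we have $|F_0|\le2$, hence $|G_0|\le2\kappa\omega$ and $\mathcal T\omega\le\omega/2$. Each $T_j$ maps $\{\rho\ge t\}$ into $\{\rho\ge4t\}$. By induction, $|\mathcal T^lG_0|\le2^{1-l}\kappa\omega$ on $\{\rho\ge1\}$, and then $|\mathcal T^{l+i}G_0|\le2^{1-l}(\sum_jm_j)^i$ on $\{\rho\ge4^{-i}\}$. Thus
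\[
G=\sum_{l\ge0}\mathcal T^lG_0
\]
is holomorphic in $\Omega$, and $|G|\le4\kappa\omega<\omega$ on $\{\rho\ge1\}$.

The partial sums of this series satisfy $G^{(0)}=0$ and $G^{(l+1)}=G_0+\mathcal TG^{(l)}$. By \eqref{eq:super},
\[
\re G^{(l+1)}+\omega\ge\mathcal T\big(\re G^{(l)}+\omega\big).
\]
All these functions are therefore non-negative, and their limit $U=\re G+\omega$ satisfies $U\ge\mathcal TU\ge0$. Moreover $U>0$ on $\{\rho\ge1\}$, a set whose interior meets $R$.

Let $J=\int_RU^{q'}\rho^{\nu'-N-1}dV>0$. Since $q'>1$ and $T_j^{-1}(R)\subset R$,
\[
J\ge\sum_jm_j^{q'}\int_{T_j^{-1}(R)}(U\circ T_j)^{q'}\rho^{\nu'-N-1}dV=\Big(\sum_jm_j^{q'}h_j^{\nu'}\Big)J .
\]
By \eqref{eq:renewal} this forces $J=\infty$. The function $F=G+1$, transported to the ball, satisfies $\re F>U\ge0$. As $R$ is bounded, the theorem holds with $\beta'=\nu'-N-1>q-(N+3)/2$.
\end{proof}

\subsection{An automorphic example}\label{sub:livne}

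In this subsection $N=2$. We construct functions for which Lemma \ref{lem:schwarz} is nearly an equality on average.

Let $E$ be the elliptic modular surface of level $12$ (\cite{Sh}). It is fibred over the modular curve $X$ of level $12$, which has genus $25$, and its singular fibres are $48$ cycles of $12$ rational curves. Its Euler number is thus $576$ and $\chi(\mathcal O_E)=48$, so that $K_E$ is numerically equivalent to $96$ fibres. The $144$ sections are pairwise disjoint and have self-intersection $-48$. Let $D$ be their sum. We use the following theorem of Livn\'e (\cite{Li}, see also \cite[\S16]{DM}): \emph{$E$ has a double cover $Y$ branched along $D$, and $Y=\B_2/\Gamma$ for a cocompact discrete group $\Gamma$ of automorphisms acting freely.}

Let $\pi:Y\to X$ be the induced fibration. As $K_Y$ is the pull-back of $K_E+D/2$,
\begin{equation}\label{eq:numbers}
K_Y^2=2\Big(96\cdot144-\frac{144\cdot48}4\Big)=24192,\qquad\pi^*K_X\cdot K_Y=48\cdot144=6912 .
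\end{equation}
(As a check, the Euler number of $Y$ is $2\cdot576+144\cdot48=8064=K_Y^2/3$, as it must be for a ball quotient.) We lift $\pi$ to a holomorphic map $I:\B_2\to\D$ with $I(0)=0$. For $\gamma\in\Gamma$ we have $I\circ\gamma=\gamma_*\circ I$, where $\gamma_*$ is an automorphism of $\D$. For $\xi\in\T$, let
\[
u_\xi=\frac{1-|I|^2}{|\xi-I|^2},\qquad\mathcal E=\Delta\log\frac1{1-|I|^2}.
\]
Each $u_\xi$ is positive and pluriharmonic, and $\int_\T u_\xi\,d\xi=1$, where $d\xi$ is the normalized arc length. Since $\log|\xi-I|$ is pluriharmonic,
\begin{equation}\label{eq:energy}
|\nabla\log u_\xi|^2=-\Delta\log u_\xi=\mathcal E\quad\text{for every }\xi .
\end{equation}

\begin{lem}\label{lem:mean}
The function $\mathcal E$ is $\Gamma$-invariant, and its mean value on $Y$ is $6/7$.
\end{lem}

\begin{proof}
Let $\Theta_k=-i\partial\bar\partial\log(1-|z|^2)$ on $\B_k$. These invariant forms descend to $Y$ and $X$, where $3\Theta_2$ represents $2\pi c_1(K_Y)$ and $2\Theta_1$ represents $2\pi c_1(K_X)$. For any smooth $f$ we have $(\Delta f)\,\Theta_2^2=2i\partial\bar\partial f\wedge\Theta_2$. Hence $\mathcal E\,\Theta_2^2=2I^*\Theta_1\wedge\Theta_2$. So $\mathcal E$ is invariant, and its mean is $3\,\pi^*K_X\cdot K_Y/K_Y^2$, which is $6/7$ by \eqref{eq:numbers}.
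\end{proof}

\begin{thm}\label{thm:livne}
Let $q>1$ and $\beta>-1$. If $\sup_{\xi\in\T}\int u_\xi^q\,dv_\beta<\infty$, then $\frac67\,q(q-1)\le\Lambda_\beta$.
\end{thm}

\begin{proof}
Let $\nu=\beta+3$ and
\[
V_\xi(z)=\int(1-|\varphi_a(z)|^2)^\nu\,u_\xi(a)^q\,d\tau(a),\qquad\eta_\xi=\log V_\xi-q\log u_\xi .
\]
By \eqref{eq:aut}, when $z$ stays in a compact set, the kernel and each of its derivatives in $z$ are $O((1-|a|^2)^\nu)$. Thus $\eta_\xi$ is smooth, and it is locally bounded, together with its derivatives, uniformly in $\xi$. By \eqref{eq:radial} and the invariance of $\Delta$, we have $\Delta V_\xi\le\Lambda_\beta V_\xi$. Using \eqref{eq:energy}, we get
\[
\Lambda_\beta\ge\Delta\log V_\xi+|\nabla\log V_\xi|^2\ge q(q-1)\mathcal E+\Delta\eta_\xi+2q\,\nabla\log u_\xi\cdot\nabla\eta_\xi .
\]
We multiply by $u_\xi$ and integrate in $\xi$. As $\Delta u_\xi=0$, the result can be written
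\begin{equation}\label{eq:div}
\Lambda_\beta\ge q(q-1)\mathcal E+\dv Z,\qquad Z=\int_\T\big(u_\xi\nabla\eta_\xi+(2q-1)\eta_\xi\nabla u_\xi\big)\,d\xi .
\end{equation}
For $\gamma\in\Gamma$, the transformation rule of the Poisson kernel of $\D$ gives $u_{\gamma_*\xi}\circ\gamma=u_\xi/|\gamma_*'(\xi)|$. It follows that $\eta_{\gamma_*\xi}\circ\gamma=\eta_\xi$. The change of variable $\xi\mapsto\gamma_*\xi$ then shows that the vector field $Z$ is $\Gamma$-invariant. So $\dv Z$ has mean zero on the compact manifold $Y$, and we conclude by averaging \eqref{eq:div} and using Lemma \ref{lem:mean}.
\end{proof}

\section{Application to composition operators on weighted Bergman spaces}

For $\beta>-1$, let
\[
q(\beta)=\frac12+\sqrt{\frac14+(\beta+1)(\beta+N+1)}
\]
be the positive solution of $q(q-1)=\Lambda_\beta$. We have $q(\beta)>\beta+2$, and
\begin{equation}\label{eq:limit}
q(\beta)-\beta\longrightarrow\frac{N+3}2\quad\text{as }\beta\to\infty .
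\end{equation}
The next proposition therefore improves \eqref{eq:MM} for every $\beta$.

\begin{prop}\label{prop:pullback}
Let $\beta>-1$. There is a constant $C$, depending only on $N$ and $\beta$, such that for every holomorphic $\phi:\B_N\to\B_N$, every $\xi\in\Sp_N$ and every $h>0$,
\[
\mu_\phi^\beta\big(S(\xi,h)\big)\le C\Big(\frac h{1-|\phi(0)|}\Big)^{q(\beta)} .
\]
\end{prop}

\begin{proof}
The function $u=\re\,(1+h-\langle\phi,\xi\rangle)^{-1}$ is positive and pluriharmonic, and $u(0)\le(1-|\phi(0)|)^{-1}$. If $\phi(z)\in S(\xi,h)$, then $1+h-\langle\phi(z),\xi\rangle$ lies in the disc of centre $h$ and radius $h$, so $u(z)>1/(2h)$. Apply Theorem \ref{thm:moments} (2) to $u/u(0)$.
\end{proof}

\begin{thm}\label{thm:bounded}
Let $\alpha\ge-1$ and $\beta>-1$ satisfy \eqref{eq:cond}, and let $0<p<\infty$. Then every composition operator is bounded from $A^p_\alpha(\B_N)$ into $A^p_\beta(\B_N)$.
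\end{thm}

\begin{proof}
Condition \eqref{eq:cond} means that $q(\beta)\ge N+1+\alpha$. The result follows from Propositions \ref{prop:pullback} and \ref{prop:carleson}.
\end{proof}

If $\alpha>-1$ and $\mu(S(\xi,h))=O(h^{N+1+\alpha})$ uniformly in $\xi$, then $A^\psi_\alpha$ embeds into $L^\psi(\mu)$ for every Orlicz function $\psi$ (\cite[Theorem 2.5 (2)]{Ch1}, with $A=1$). So the same proof gives:

\begin{cor}
If $\alpha,\beta>-1$ satisfy \eqref{eq:cond}, then every composition operator is bounded from $A^\psi_\alpha(\B_N)$ into $A^\psi_\beta(\B_N)$, for every Orlicz function $\psi$.
\end{cor}

For Lipschitz symbols, the estimate for a large weight can be transferred to any other weight, and this gives the exact threshold.

\begin{thm}\label{thm:lip}
Let $\alpha\ge-1$, $\beta>-1$ and $0<p<\infty$.
\begin{enumerate}
\item If $\beta>\alpha+(N-1)/2$, then $C_\phi$ is bounded from $A^p_\alpha$ into $A^p_\beta$ for every Lipschitz holomorphic self-map $\phi$ of $\B_N$.
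\item If $\beta<\alpha+(N-1)/2$, this fails for $\phi(\zeta)=(\zeta_1^2+\dots+\zeta_N^2,0,\dots,0)$.
\end{enumerate}
\end{thm}

\begin{proof}
1) Let $L$ be the Lipschitz constant of $\phi$, let $b>\beta$ and $0<h<1/4$. Put $A=\phi^{-1}(S(\xi,h))$ and $A'=\phi^{-1}(S(\xi,(1+2L)h))$. Clearly
\[
v_\beta\big(A\cap\{|z|\le1-h\}\big)\lesssim h^{\beta-b}v_b(A).
\]
If $r\zeta\in A$ with $\zeta\in\Sp_N$ and $r>1-h$, then $r'\zeta\in A'$ for all $r'\in[1-2h,1-h]$. Integration in polar coordinates gives $v_\beta(A\cap\{|z|>1-h\})\lesssim h^{\beta-b}v_b(A')$. By Proposition \ref{prop:pullback}, $v_\beta(A)\lesssim h^{\beta-b+q(b)}$ uniformly in $\xi$. By \eqref{eq:limit}, this exponent exceeds $N+1+\alpha$ when $b$ is large, and Proposition \ref{prop:carleson} applies.

2) This is classical, and we recall the computation. With the notations of Subsection \ref{sub:self}, the set $\{|x|<1,\ |y|^2<h,\ 0<\rho<h,\ |\im g|<h\}$ stays bounded as $h\to0$, and its $\rho^\beta dV$-measure is a constant times $h^{\beta+2+n/2}$. On this set $|g|<4h$. By \eqref{eq:quadric}, $\mu^\beta_\phi(S(\xi,16h))\gtrsim h^{\beta+2+n/2}$ for $\xi=(1,0,\dots,0)$. As $\beta+2+n/2<N+1+\alpha$, Proposition \ref{prop:carleson} gives the conclusion.
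\end{proof}

We can now state our main result.

\begin{thm}\label{thm:main}
Let $N\ge2$ and $\alpha\ge-1$, and put $a=N+\alpha+1/2$.
\begin{enumerate}
\item We have
\[
\frac{N-1}2<\ell_N(\alpha)\le\frac{N-1}2+\sqrt{a^2+\frac{N^2-1}4}-a .
\]
In particular \eqref{eq:main} holds, $\ell_N(\alpha)<3(N-1)/4$, and $\ell_N(\alpha)\to(N-1)/2$ as $\alpha\to\infty$.
\item If $N=2$, then $\beta=\alpha+\ell_2(\alpha)$ satisfies
\[
\frac67\,(\alpha+2)(\alpha+3)\le(\beta+1)(\beta+3)\le(\alpha+2)(\alpha+3).
\]
In particular $\sqrt{19/7}-1\le\ell_2(-1)\le\sqrt3-1$.
\end{enumerate}
\end{thm}

\begin{proof}
The upper bounds in both parts are Theorem \ref{thm:bounded}, with equality in \eqref{eq:cond}. The consequences listed in the first part follow from $\sqrt{a^2+t}-a<t/(2a)$ for $t>0$, and from $8a\ge8N-4\ge4(N+1)$.

For the lower bound in the first part, apply Theorem \ref{thm:self} with $q=N+1+\alpha$. It provides $F$, $q'<N+1+\alpha$ and $\beta'>\alpha+(N-1)/2$. Let
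\[
\phi=\Big(\frac{F-1}{F+1},0,\dots,0\Big),\qquad f(z)=(1-z_1)^{-q'/p}.
\]
Then $f\in A^p_\alpha$, while $|f\circ\phi|^p=|(F+1)/2|^{q'}$ is not $v_{\beta'}$-integrable. Since the spaces $A^p_\beta$ increase with $\beta$, we get $\ell_N(\alpha)\ge\beta'-\alpha>(N-1)/2$.

For the lower bound in the second part, let $\phi=(I,0)$, with $I$ as in Subsection \ref{sub:livne}. Assume that $C_\phi$ is bounded from $A^p_\alpha$ into $A^p_\beta$, and let $1<q<3+\alpha$. The functions $(1-\bar\xi z_1)^{-q/p}$, $\xi\in\T$, all have the same norm in $A^p_\alpha$. Since $u_\xi\le2/|\xi-I|$, the hypothesis of Theorem \ref{thm:livne} is satisfied. Thus $\frac67q(q-1)\le\Lambda_\beta$, and we let $q\to3+\alpha$.
\end{proof}

\section{Application to pluriharmonic measures}

For a complex measure $\mu$ on $\Sp_N$, let
\[
P[\mu](z)=\int P(z,\zeta)\,d\mu(\zeta),\qquad P(z,\zeta)=\Big(\frac{1-|z|^2}{|1-\langle z,\zeta\rangle|^2}\Big)^N .
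\]
We have $\Delta P(\cdot,\zeta)=0$ and $|\nabla\log P(\cdot,\zeta)|=N$. Hence $|\nabla P[m]|\le NP[m]$ for every positive measure $m$. When $\mu$ is pluriharmonic, $P[\mu]$ coincides with the Euclidean Poisson integral of $\mu$. Hausdorff dimensions refer to the Euclidean metric.

A pluriharmonic measure need not be positive, and its total variation need not be pluriharmonic. So we first need a stable form of Lemma \ref{lem:schwarz}.

\begin{lem}\label{lem:stable}
Let $\mu$ be pluriharmonic, $u=P[\mu]$ and $U=P[|\mu|]$. For every $r\in(0,1)$ there is $C_r$ such that $|\nabla U|\le U/r+C_r(U-|u|)$ on $\B_N$.
\end{lem}

\begin{proof}
Fix $a\in\B_N$. We multiply $\mu$ by a unimodular constant so that $u(a)\ge0$. The function $H=U-\re u$ is the integral $P[m]$ of a positive measure, so $|\nabla H|\le NH$. Hence $H\circ\varphi_a\le K_rH(a)$ on $r\B_N$, with $K_r=(\frac{1+r}{1-r})^N$. The pluriharmonic function $\re u\circ\varphi_a+K_rH(a)$ is then non-negative on $r\B_N$. Lemma \ref{lem:schwarz}, after a dilation, gives $|\nabla\re u(a)|\le(U(a)+K_rH(a))/r$. We conclude by adding $|\nabla H(a)|\le NH(a)$, since $H(a)=U(a)-|u(a)|$.
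\end{proof}

We use standard facts on Brownian motion and Doob transforms (see \cite{Hs}). Let $(X_t)$ be the coordinate process on the space of continuous paths in $\B_N$, let $(\mathcal F_t)$ be its filtration, and let $\Q_1$ be the law of the diffusion generated by $\Delta$ and started at $0$. If $U=P[m]$ for a probability measure $m$, let $\Q_U$ be the law whose density with respect to $\Q_1$ on $\mathcal F_t$ is $U(X_t)$. Under $\Q_U$ the generator is $\Delta+2\nabla\log U\cdot\nabla$. By It\^o's formula and the law of large numbers for martingales, every smooth $f$ with bounded gradient satisfies
\begin{equation}\label{eq:ito}
f(X_t)=\int_0^t\big(\Delta f+2\nabla\log U\cdot\nabla f\big)(X_s)\,ds+o(t)\qquad\Q_U\text{-almost surely}.
\end{equation}

\begin{lem}\label{lem:bm}
Let $m$ be a probability measure on $\Sp_N$ and $U=P[m]$. Then, $\Q_U$-almost surely, $X_t$ converges to a point $\zeta\in\Sp_N$, whose law is $m$, and
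\[
\log U\big((1-e^{-Nt})\zeta\big)=\int_0^t|\nabla\log U(X_s)|^2ds+o(t).
\]
Moreover, if $\theta$ is a bounded Borel function, then $P[\theta m](X_t)/U(X_t)\to\theta(\zeta)$ almost surely.
\end{lem}

\begin{proof}
Write $\Q_\zeta$ for $\Q_{P(\cdot,\zeta)}$. Comparing densities, we see that $\Q_U=\int\Q_\zeta\,dm(\zeta)$, and in particular $\Q_1=\int\Q_\zeta\,d\sigma(\zeta)$. By \eqref{eq:ito} and \eqref{eq:radial}, $1-|X_t|^2=e^{-Nt+o(t)}$ almost surely under $\Q_1$. This remains true under $\Q_\zeta$ for almost every $\zeta$, hence for every $\zeta$ by unitary invariance. Under $\Q_\zeta$, \eqref{eq:ito} also gives $\log P(X_t,\zeta)=N^2t+o(t)$. Therefore $|1-\langle X_t,\zeta\rangle|=e^{-Nt+o(t)}$. It follows that $X_t\to\zeta$ and, by \eqref{eq:aut}, that the invariant distance from $X_t$ to $(1-e^{-Nt})\zeta$ is $o(t)$.

As $|\nabla\log U|\le N$, the displayed formula now follows from \eqref{eq:ito} with $f=\log U$. Finally, $P[\theta m](X_t)/U(X_t)$ is the conditional expectation of $\theta(\zeta)$ given $\mathcal F_t$, and $\zeta$ is a function of the path. The last assertion is thus the martingale convergence theorem.
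\end{proof}

\begin{thm}\label{thm:dim}
\begin{enumerate}
\item If $\mu$ is a complex pluriharmonic measure on $\Sp_N$, then $|\mu|$ vanishes on every Borel set of Hausdorff dimension less than $2N-1-1/N$.
\item There is a pluriharmonic probability measure on $\Sp_2$ which is carried by a set of Hausdorff dimension at most $18/7$.
\end{enumerate}
\end{thm}

\begin{proof}
1) We may assume that $\|\mu\|=1$. Let $u=P[\mu]$ and $U=P[|\mu|]$. By Lemma \ref{lem:bm} with $\theta=d\mu/d|\mu|$, we have $|u(X_t)|/U(X_t)\to1$ almost surely under $\Q_U$. Lemma \ref{lem:stable} then gives $\limsup_t|\nabla\log U(X_t)|\le1$. Fix $\delta\in(1/N,1)$. Using Lemma \ref{lem:bm} again, we obtain
\begin{equation}\label{eq:growth}
|u(r\zeta)|\le U(r\zeta)=O\big((1-r)^{-\delta}\big)\quad\text{for }|\mu|\text{-almost every }\zeta .
\end{equation}

We now slice $\mu$, as in \cite[Proposition 2.1]{AD}. The means of $|u|$ on the circles $r\T\zeta$ increase with $r$, and their average in $\zeta$ is at most $1$. So, for $\sigma$-almost every $\zeta$, the restriction of $u$ to the disc $\D\zeta$ is the one-variable Poisson integral of a measure $\mu_\zeta$ on the circle $\T\zeta$. We have $\mu=\int\mu_\zeta\,d\sigma(\zeta)$ and $\int\|\mu_\zeta\|\,d\sigma(\zeta)\le1$, whence $|\mu|=\int|\mu_\zeta|\,d\sigma(\zeta)$.

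Define $W$ on $\D\zeta\setminus\{0\}$ as the one-variable Poisson integral of $|\mu_\zeta|$. By the relative Fatou theorem in the disc \cite{Db}, $|u(r\eta)|/W(r\eta)\to1$ as $r\to1$ for $|\mu_\zeta|$-almost every $\eta$. Together with \eqref{eq:growth}, this shows that $|\mu|$ is carried by the union of the sets
\[
A_k=\{\eta\in\Sp_N:\ W(r\eta)\le k(1-r)^{-\delta}\text{ for all }r\in(0,1)\},\qquad k\ge1 .
\]
Let $B$ be a Euclidean ball of radius $h<1/2$. If $B\cap A_k\cap\T\zeta$ contains a point $\eta$, then
\[
|\mu_\zeta|(B)\lesssim h\,W((1-h)\eta)\le kh^{1-\delta}.
\]
The set of $\zeta$ such that $\T\zeta$ meets $B$ has $\sigma$-measure $O(h^{2N-2})$. Thus $|\mu|(B\cap A_k)\lesssim kh^{2N-1-\delta}$, and $|\mu|$ vanishes on every Borel set of dimension less than $2N-1-\delta$. It remains to let $\delta\to1/N$.

2) With the notations of Subsection \ref{sub:livne}, let $m_\xi$ be the probability measure such that $P[m_\xi]=u_\xi$. By Lemma \ref{lem:mean}, the equation $\Delta f=\mathcal E-6/7$ has a smooth solution on $Y$. Applying \eqref{eq:ito} to its lift, we get
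\[
\int_0^t\mathcal E(X_s)\,ds=\frac67\,t+o(t)\qquad\Q_1\text{-almost surely}.
\]
Since $\Q_1=\int_\T\Q_{u_\xi}d\xi$, the same holds $\Q_{u_\xi}$-almost surely for some $\xi$, which we fix. By \eqref{eq:energy} and Lemma \ref{lem:bm}, $m_\xi$ is carried by the set $A$ of those $\zeta$ for which $u_\xi(r\zeta)=(1-r)^{-3/7+o(1)}$.

Let $\delta<3/7$. The set $A$ is contained in the union of the sets
\[
A'_k=\{\zeta:\ u_\xi((1-h)\zeta)\ge h^{-\delta}\text{ for all }h<1/k\}.
\]
For $h<1/k$, Harnack's inequality gives $u_\xi((1-h)\eta)\gtrsim h^{-\delta}$ for every $\eta\in\Sp_2$ within distance $h/2$ of $A'_k$. As $\int u_\xi((1-h)\eta)\,d\sigma(\eta)=1$, an $h$-separated subset of $A'_k$ has $O(h^{\delta-3})$ points. So $A'_k$ has dimension at most $3-\delta$, and $A$ has dimension at most $3-3/7=18/7$.
\end{proof}

\end{document}
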